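\documentclass[12pt,a4paper]{amsart}
\usepackage{amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\Ha}{\mathcal H}
\newcommand{\e}{\mathbf e}
\newcommand{\ff}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\boldsymbol\omega}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dive}{div}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\title{On the graph of a planar $BV$ homeomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of D'Onofrio, Mal\'y, Sbordone and
Schiattarella that the graph of a planar homeomorphism of bounded variation is
rectifiable and carries a boundaryless current of multiplicity one. The proof
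counts the points of the graph over the six coordinate planes. It needs neither
a blow-up analysis nor the rank-one theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a continuous $BV$ mapping on an open subset of the plane. We are
interested in whether its graph is a rectifiable surface. For scalar functions
this is classical, see Federer \cite[4.5.9]{Fe}. For homeomorphisms into $\R^2$,
Hencl, Koskela and Onninen \cite{HKO} showed that $f^{-1}$ is again $BV$.
However, the graph may have a part of positive area which projects to a null set
both in the domain and in the target, and Lipschitz approximations of $f$ and
$f^{-1}$ do not reach this part. Rectifiability of the whole graph was proved by
D'Onofrio, Mal\'y, Sbordone and Schiattarella \cite{DMSS}. The aim of this note
is to give a simpler proof of their theorem.

The statement requires some notation. Given $f=(f_1,f_2)\colon\Omega\to\R^2$, put
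$$
\Gamma(x)=(x,f(x)),\qquad M=\Gamma(\Omega),\qquad W=\Omega\times\R^2.
$$
Points of $\R^4$ are written as $z=(z_1,\dots,z_4)=(x_1,x_2,y_1,y_2)$. The letter
$I$ runs over the six pairs $(i,j)$ with $1\le i<j\le 4$, and
$\pi_I(z)=(z_i,z_j)$, $\e_I=\e_i\wedge\e_j$. As in \cite{DMSS}, let
$\mu=\sum_I\mu_I\e_I$ be the $\Lambda_2(\R^4)$-valued measure concentrated on $M$
such that, for Borel sets $E\subset\Omega$ and $j=1,2$,
\begin{equation}\label{mu}
\begin{aligned}
\mu_{12}(\Gamma(E))&=|E|, &\qquad \mu_{1,2+j}(\Gamma(E))&=D_2f_j(E),\\
\mu_{34}(\Gamma(E))&=|f(E)|, &\qquad \mu_{2,2+j}(\Gamma(E))&=-D_1f_j(E).
\end{aligned}
\end{equation}
It acts on $2$-forms by $\langle\mu,g\,dz_i\wedge dz_j\rangle=\int g\,d\mu_{ij}$.

\begin{thm}[\cite{DMSS}]\label{t:main}
Suppose that $f\colon\Omega\to\R^2$ is a bounded sense-preserving $BV$
homeomorphism of a bounded open set $\Omega\subset\R^2$. Then\\
{\rm(a)} $M$ is countably $2$-rectifiable and $\Ha^2(M)<\infty$,\\
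{\rm(b)} $\mu=\xi\,\Ha^2\lfloor M$, where $\xi$ is an orientation of $M$,\\
{\rm(c)} $\langle\mu,d\om\rangle=0$ for every $1$-form $\om$ of class $\C^1$ with
compact support in $W$.\\
In other words, $\mu$ is a boundaryless rectifiable current of multiplicity $1$
on the $2$-rectifiable set $M$.
\end{thm}

The integration by parts formula behind (c) also contains the following
identities. The first of them identifies $\mu_{34}$ with the distributional
Jacobian.

\begin{thm}\label{t:identity}
Under the same assumptions, $f^{-1}\in BV(f(\Omega),\R^2)$ and, for all Borel
sets $E\subset\Omega$,
$$
\Det Df(E)=|f(E)|,\qquad Df^{-1}(f(E))=\adj Df(E).
$$
\end{thm}

This is \cite[Theorem 1]{DMSS}. The formula for $Df^{-1}$ is due to
Quittnerov\'a \cite{Qui}; for the spatial case see Hencl, Kauranen and Mal\'y
\cite{HKaM}.

The proof of Theorem \ref{t:main} in \cite{DMSS}, which is the only one we know
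of, starts from Theorem \ref{t:identity} and divides the graph into three parts.
The part described above is treated by Alberti's rank-one theorem \cite{Alb}, a
blow-up and compactness argument, and the tangent plane criterion for
rectifiability. The current is then identified through the theory of graphs of
scalar $BV$ functions.

We avoid all of these steps by using the six coordinate planes on an equal
footing. The measure $|\mu_I|$ counts the points of $M$ in the fibres of $\pi_I$,
so almost all fibres are finite. By (c), signed sums over the fibres are $BV$
functions on the plane. Their Lipschitz approximations cover $M$ except for a set
all six of whose projections are null. An elementary topological estimate shows
that such a set is $\Ha^2$-null. Finally, the area formula counts the same points
as $|\mu_I|$ does, and this forces the multiplicity to be one.

Several ideas are borrowed. That slices of a normal current depend on the
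parameter in a $BV$ way was observed by Jerrard and Soner \cite{JS}. Ambrosio and
Kirchheim \cite{AK} and Jerrard \cite{J} used this to prove rectifiable slices
theorems, a type of result due to White \cite{W}. Our proof of Theorem
\ref{t:rect} is an elementary instance of their method and is given in full. The
idea of averaging Green's formula comes from the computation of $\Det Df$ in
\cite[Section 4]{DMSS}; we apply it to general $1$-forms and on rectangles. A
lower density bound for $|\mu|$ is also a step in \cite[Section 5]{DMSS}, and a
related estimate appears in \cite{HKO}. Our version, Lemma \ref{l:shadow},
concerns only the projections of the graph. Comparing Hausdorff measure with
multiplicities of projections is an old theme of area theory, see Federer
\cite{Fe52}.

\section{Preliminaries}

We write $|E|$ for Lebesgue measure, $\Ha^k$ for Hausdorff measure, $\#$ for the
number of elements, and $\langle m,u\rangle$ for the integral of $u$ with respect
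to a measure $m$. If $A\subset\R^4$ is a Borel set, then
$$
N_I(A,w)=\#\bigl(A\cap\pi_I^{-1}(w)\bigr)
$$
is a Lebesgue measurable function of $w\in\R^2$, see
\cite[2.2.13, 2.10.10]{Fe}.

A homeomorphism $f\colon\Omega\to\R^2$ has an open image. If it is
sense-preserving and $R\subset\Omega$ is a closed rectangle with counterclockwise
boundary, then the curve $f|_{\partial R}$ has winding number $1$ about the
points of $f(R)\setminus f(\partial R)$ and $0$ about the points outside $f(R)$,
see \cite{FG}. For a continuous $BV$ mapping $f$ we set
$$
\Det Df=D_1(f_1D_2f_2)-D_2(f_1D_1f_2),\qquad
\adj Df=\begin{pmatrix}D_2f_2&-D_2f_1\\-D_1f_2&D_1f_1\end{pmatrix}.
$$

We shall use the following textbook results.

\begin{prop}[Restriction to lines, {\cite[Theorems 3.103, 3.107]{AFP}}]
\label{p:lines}
Let $\Omega\subset\R^2$ be open and $u\in BV(\Omega)$ be continuous. Write
$u^t=u(\cdot,t)$ and $E^t=\{s\colon(s,t)\in E\}$. Then $u^t\in BV(\Omega^t)$ for
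a.e.\ $t$, and for each Borel set $E\subset\Omega$
$$
D_1u(E)=\int_\R Du^t(E^t)\,dt,\qquad |D_1u|(E)=\int_\R|Du^t|(E^t)\,dt.
$$
The same holds with the variables interchanged.
\end{prop}

\begin{prop}[Banach indicatrix, {\cite[2.10.13]{Fe}}]\label{p:banach}
If $v$ is a continuous $BV$ function on an open set $G\subset\R$, then
$$
|Dv|(E)=\int_\R\#\bigl(E\cap v^{-1}(s)\bigr)\,ds
$$
for all intervals $E\subset G$ and hence, both sides being measures, for all
Borel sets $E\subset G$.
\end{prop}

\begin{prop}[Luzin approximation, {\cite[Theorem 5.34]{AFP}}]\label{p:luzin}
For each $U\in BV(\R^2,\R^4)$ there is a countable family of Lipschitz mappings
$\R^2\to\R^4$ such that, at almost every point, $U$ agrees with one of them.
\end{prop}

\begin{prop}[Density comparison, {\cite[Theorem 2.56]{AFP}}]\label{p:density}
Let $\sigma$ be a Radon measure on $\R^4$, $A$ be a Borel set and $c>0$. If
$\limsup_{r\to0^+}\sigma(\overline B(p,r))/(\pi r^2)\ge c$ for all $p\in A$, then
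$\sigma(A)\ge c\,\Ha^2(A)$.
\end{prop}

\begin{defin}
A Borel set $M\subset\R^4$ is \textit{countably $2$-rectifiable} if
$\Ha^2$-almost all of it is covered by countably many Lipschitz images of $\R^2$.
Equivalently, almost all of it is covered by countably many $2$-dimensional
$\C^1$ submanifolds $S$. The approximate tangent plane of $M$ then coincides with
the tangent plane of $S$ at $\Ha^2$-a.e.\ point of $M\cap S$, see
\cite[\S11]{Simon}. An \textit{orientation} of $M$ is a measurable field
$\tau=\sum_I\tau_I\e_I$ which at $\Ha^2$-a.e.\ point is the exterior product of
an orthonormal basis of this plane. In particular, $\sum_I\tau_I^2=1$.
\end{defin}

The Jacobian of $\pi_I$ on the tangent plane is $|\tau_I|$, so the area formula
takes the following form.

\begin{prop}[Area formula, {\cite[Theorem 2.91]{AFP}}]\label{p:area}
If $\tau$ is an orientation of a countably $2$-rectifiable set $M$ and
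$A\subset M$ is a Borel set, then
$$
\int_{\R^2}N_I(A,w)\,dw=\int_A|\tau_I|\,d\Ha^2.
$$
\end{prop}

From now on, $f$ is as in Theorem \ref{t:main} and $M$ is its graph. Note that
all the measures in \eqref{mu} are finite.

\section{Integration by parts}

\begin{lemma}\label{l:parts}
Let $\eta\in\C_c^\infty(\Omega)$, $\ff\in\C_c^\infty(\R^2)$ and $j\in\{1,2\}$.
Define $h$ by $d(\ff\,dy_j)=h\,dy_1\wedge dy_2$. Then
\begin{equation}\label{parts}
\int_{f(\Omega)}(\eta\circ f^{-1})\,h\,dy
=\langle D_1f_j,(\ff\circ f)D_2\eta\rangle
-\langle D_2f_j,(\ff\circ f)D_1\eta\rangle .
\end{equation}
\end{lemma}

\begin{proof}
If $R\subset\Omega$ is a closed rectangle and the curve $f|_{\partial R}$ has
finite length, we have Green's formula
\begin{equation}\label{green}
\int_{f(R)}h\,dy=\int_{\partial R}(\ff\circ f)\,df_j .
\end{equation}
Let us recall why. In complex notation, the Cauchy--Pompeiu formula reads
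$$
\ff(\zeta)=\frac1{2\pi\mathrm i}\int_{\R^2}
\frac{-D_2\ff(y)+\mathrm iD_1\ff(y)}{\zeta-y}\,dy .
$$
We integrate it with respect to $d\zeta$ along the curve, whose image is a null
set. By Fubini's theorem and the values of the winding number,
$\int\ff\,d\zeta=\int_{f(R)}(-D_2\ff+\mathrm iD_1\ff)\,dy$. The real and
imaginary parts give \eqref{green}.

By a partition of unity we may assume that $\eta$ is supported in the interior of
a rectangle $R=[a_1,b_1]\times[a_2,b_2]\subset\Omega$. By Proposition
\ref{p:lines} we may choose $R$ so that $f|_{\partial R}$ has finite length, and
then \eqref{green} applies to $R_t=[t_1,b_1]\times[t_2,b_2]$ for a.e.\ $t\in R$.
Thus
\begin{align*}
\int_{f(R_t)}h\,dy
&=\int_{t_1}^{b_1}\ff(f(s,t_2))\,d_sf_j(s,t_2)
-\int_{t_2}^{b_2}\ff(f(t_1,s))\,d_sf_j(t_1,s)\\
&\quad+c_1(t_1)+c_2(t_2),
\end{align*}
where the bounded functions $c_1$, $c_2$ come from the top and the right side of
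$R_t$. Multiply by $D_1D_2\eta(t)$ and integrate over $t\in R$. The terms $c_1$
and $c_2$ disappear, as each depends on one variable only. In the other three
terms we change the order of integration and use, respectively,
\begin{gather*}
\int_{\{t\in R\colon x\in R_t\}}D_1D_2\eta(t)\,dt=\eta(x),\\
\int_{a_1}^sD_1D_2\eta(t)\,dt_1=D_2\eta(s,t_2),\qquad
\int_{a_2}^sD_1D_2\eta(t)\,dt_2=D_1\eta(t_1,s).
\end{gather*}
By Proposition \ref{p:lines}, the result is \eqref{parts}.
\end{proof}

\begin{thm}\label{t:cycle}
We have $\langle\mu,d\om\rangle=0$ for every $1$-form $\om$ of class $\C^1$ with
compact support in $W$.
\end{thm}

\begin{proof}
Finite sums of products $\psi(x,y)=\eta(x)\ff(y)$, with $\eta,\ff$ as in Lemma
\ref{l:parts}, are dense in $\C_c^1(W)$ in the $\C^1$ norm. So it suffices to
consider $\om=\psi\,dz_k$ with such a product $\psi$. For $\om=\psi\,dy_j$, the
assertion is exactly \eqref{parts}. For $\om=\psi\,dx_2$ we have
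$$
\langle\mu,d\om\rangle=\int_\Omega(D_1\psi)\circ\Gamma\,dx
+\sum_{j=1}^2\langle D_1f_j,(D_{2+j}\psi)\circ\Gamma\rangle .
$$
If $f$ is replaced by its mollification $f^\delta$, the right hand side becomes
$\int D_1[\psi(x,f^\delta(x))]\,dx=0$. We can let $\delta\to0$, because near
$\spt\eta$ we have $f^\delta\to f$ uniformly and $Df^\delta\to Df$ weakly* with
bounded total variations. The case $\om=\psi\,dx_1$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:identity}]
Take $j=2$ and $\ff=y_1$ on $f(\Omega)$ in \eqref{parts}. This gives
$\int_{f(\Omega)}\eta\circ f^{-1}\,dy=\langle\Det Df,\eta\rangle$, which is the
first identity. Next, take any $\ff\in\C_c^\infty(f(\Omega))$ and let $\eta=x_i$
near $f^{-1}(\spt\ff)$. The four choices of $i,j$ give the four entries of
$\langle Df^{-1},\ff\rangle=\langle\adj Df,\ff\circ f\rangle$. Hence $Df^{-1}$ is
a finite measure and the second identity holds.
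\end{proof}

\section{Projection estimates}

\begin{lemma}\label{l:count}
For each $I$ and each Borel set $A\subset M$ we have
\begin{equation}\label{count}
|\mu_I|(A)=\int_{\R^2}N_I(A,w)\,dw .
\end{equation}
\end{lemma}

\begin{proof}
For $I=(1,2)$ and $I=(3,4)$ this is the definition of $\mu_I$, since $\pi_I$ is
injective on $M$. Let $I=(2,2+j)$ and $A=\Gamma(E)$. Then $N_I(A,(t,s))$ is the
number of points of $E^t$ at which $f_j(\cdot,t)=s$. By Propositions
\ref{p:banach} and \ref{p:lines}, its integral is $|D_1f_j|(E)=|\mu_I|(A)$. For
$I=(1,2+j)$ we interchange the variables.
\end{proof}

Let $Q(p,r)=p+[-r,r]^4$. The next lemma uses only that $f$ is a homeomorphism.

\begin{lemma}\label{l:shadow}
Let $p\in M$, $Q(p,2r)\subset\Omega\times f(\Omega)$ and $K=M\cap Q(p,2r)$. Then
$$
\sum_I|\pi_I(K)|\ge r^2 .
$$
\end{lemma}

\begin{proof}
For every $q\in M\cap Q(p,r)$ and every $i\in\{1,\dots,4\}$ there is an arc in
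$M\cap Q(q,r)\cap\{z_i=q_i\}$ which joins $q$ to $\partial Q(q,r)$. Indeed, if
$i\le2$, we follow the graph of $f$ over a segment of length $r$ which starts at
$(q_1,q_2)$ and on which $x_i$ is constant, and we stop on first meeting
$\partial Q(q,r)$. If $i\ge3$, we do the same with $y\mapsto(f^{-1}(y),y)$. Along
such an arc some coordinate $z_j$, $j\ne i$, runs through an interval of length
$r$.

One such arc starting at $p$ provides an index $i$ and an interval $J$ of length
$r$ such that each $t\in J$ equals $q_i$ for some $q\in M\cap Q(p,r)$. The arc
associated with this $q$ and this $i$ lies in $K$, so that
$$
\sum_{j\ne i}\Ha^1\bigl(\{z_j\colon z\in K,\ z_i=t\}\bigr)\ge r,\qquad t\in J.
$$
The sets on the left are sections of three of the compact sets $\pi_I(K)$. It
remains to integrate over $J$.
\end{proof}

\begin{thm}\label{t:estimate}
For each Borel set $A\subset M$ we have
$$
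\Ha^2(A)\le16\pi\sum_I|\mu_I|(A).
$$
In particular, $\Ha^2(M)<\infty$, and $\Ha^2(A)=0$ if $|\pi_I(A)|=0$ for all $I$.
\end{thm}

\begin{proof}
Put $\sigma=\sum_I|\mu_I|$. Since $Q(p,2r)\subset\overline B(p,4r)$, Lemmas
\ref{l:count} and \ref{l:shadow} give $\sigma(\overline B(p,4r))\ge r^2$ for each
$p\in M$ and all small $r$. The inequality now follows from Proposition
\ref{p:density}, and the last assertion from \eqref{count}.
\end{proof}

\section{Rectifiability}

\begin{thm}\label{t:rect}
The graph $M$ is countably $2$-rectifiable.
\end{thm}

\begin{proof}
Fix $I$ and write $\mu_I=\ep|\mu_I|$ with a Borel function
$\ep\colon M\to\{-1,1\}$. By \eqref{count}, the fibre $F(w)=M\cap\pi_I^{-1}(w)$
is finite for a.e.\ $w$, and approximation by simple functions gives
$$
\int g\,d\mu_I=\int_{\R^2}\sum_{z\in F(w)}\ep(z)g(z)\,dw
$$
for all bounded Borel functions $g$. For $\psi\in\C_c^\infty(W)$ consider the
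integrable function
$$
u_\psi(w)=\sum_{z\in F(w)}\ep(z)\psi(z).
$$
Let $\ff\in\C_c^1(\R^2,\R^2)$ and $\alpha=\pi_I^*(\ff_1\,dw_2-\ff_2\,dw_1)$.
Theorem \ref{t:cycle}, applied to $\psi\alpha$, yields
$$
\int_{\R^2}u_\psi\dive\ff\,dw=\langle\mu,\psi\,d\alpha\rangle
=-\langle\mu,d\psi\wedge\alpha\rangle\le C\|\ff\|_\infty
$$
with $C$ independent of $\ff$. Hence $u_\psi\in BV(\R^2)$.

For each open ball $B$ with rational center and radius such that $2B\subset W$,
choose $\chi_B\in\C_c^\infty(2B)$ equal to $1$ on $B$. By the above, applied to
$\psi=z_k\chi_B$ for $k=1,\dots,4$, the mapping
$$
U_B(w)=\sum_{z\in F(w)}\ep(z)\chi_B(z)\,z
$$
belongs to $BV(\R^2,\R^4)$. By Proposition \ref{p:luzin} there are a countable
family $\mathcal F_I$ of Lipschitz mappings $\R^2\to\R^4$ and a Borel null set
$Z_I\subset\R^2$ such that, for $w\notin Z_I$, the fibre $F(w)$ is finite and
each $U_B(w)$ equals $L(w)$ for some $L\in\mathcal F_I$.

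Let $p\in M$ and $w=\pi_I(p)\notin Z_I$. As $F(w)$ is finite, one of our balls
satisfies $p\in B$ and $2B\cap F(w)=\{p\}$. Then $p=\pm U_B(w)$. Therefore
$$
M\setminus\pi_I^{-1}(Z_I)\subset
\bigcup_{L\in\mathcal F_I}\bigl(L(\R^2)\cup(-L)(\R^2)\bigr).
$$
Doing this for all six $I$, we cover $M$ by countably many Lipschitz images of
$\R^2$, except for the set $M\cap\bigcap_I\pi_I^{-1}(Z_I)$. This set is
$\Ha^2$-null by Theorem \ref{t:estimate}.
\end{proof}

\begin{thm}\label{t:orient}
There is an orientation $\xi$ of $M$ such that $\mu=\xi\,\Ha^2\lfloor M$.
\end{thm}

\begin{proof}
Let $\tau$ be any orientation of $M$. Comparing \eqref{count} with Proposition
\ref{p:area} we see that $|\mu_I|=|\tau_I|\,\Ha^2\lfloor M$ for each $I$. Hence
$\mu=\xi\,\Ha^2\lfloor M$ for a $2$-vector field $\xi$ with $|\xi_I|=|\tau_I|$,
and so $\sum_I\xi_I^2=1$ a.e. It remains to show that $\xi$ is a multiple of
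$\tau$ a.e.

We use the truncation by which one usually proves that a gradient vanishes on a
level set. Let $G\subset W$ be open, $v\in\C^1(G)$ and $\psi\in\C_c^\infty(G)$.
Theorem \ref{t:cycle} with $\om=\frac1m\arctan(mv)\,\psi\,dz_k$ gives
$$
\Bigl\langle\mu,\frac{\psi}{1+m^2v^2}\,dv\wedge dz_k\Bigr\rangle
=-\frac1m\bigl\langle\mu,\arctan(mv)\,d\psi\wedge dz_k\bigr\rangle .
$$
Letting $m\to\infty$ we obtain
$\int_{M\cap\{v=0\}}\psi\,\langle\xi,dv\wedge dz_k\rangle\,d\Ha^2=0$. Since
$\psi$ and $k$ are arbitrary, at $\Ha^2$-a.e.\ point of $M\cap\{v=0\}$ we have
\begin{equation}\label{tangent}
\langle\xi,dv\wedge\ell\rangle=0\qquad\text{for all covectors }\ell .
\end{equation}

By Theorem \ref{t:rect}, almost all of $M$ is covered by countably many surfaces
$S=\{z\in G\colon v_3(z)=v_4(z)=0\}$, where $G\subset W$ is open and
$v_3,v_4\in\C^1(G)$ have linearly independent differentials. Consider a point of
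$M\cap S$ at which \eqref{tangent} holds for both $v_3$ and $v_4$. Complete
$\ell_3=dv_3$, $\ell_4=dv_4$ to a basis $\ell_1,\dots,\ell_4$ of covectors, and
let $\mathbf t_1,\dots,\mathbf t_4$ be the dual basis. By \eqref{tangent},
$\langle\xi,\ell_i\wedge\ell_j\rangle=0$ unless $\{i,j\}=\{1,2\}$, so $\xi$ is a
multiple of $\mathbf t_1\wedge\mathbf t_2$. As $\mathbf t_1,\mathbf t_2$ span the
tangent plane of $S$, we conclude that $\xi=\pm\tau$ at $\Ha^2$-a.e.\ point of
$M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Part (a) follows from Theorems \ref{t:estimate} and \ref{t:rect}, part (b) is
Theorem \ref{t:orient}, and part (c) is Theorem \ref{t:cycle}.
\end{proof}

\end{document}
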